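# Multiplier ideals of reducible quasi-ordinary hypersurfaces and Howald sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the multiplier ideals of any divisor supported on a quasi-ordinary hypersurface germ. The germ may be reducible, and its components may carry independent real coefficients. The formula lists generators, which are monomials in semi-roots with exponents read off the Eggers tree. It extends a theorem of González Pérez and Robredo Buces on irreducible germs. We deduce Howald's theorem, in terms of the local tropicalization, for all ideals generated by monomials in the semi-roots. Finally, we construct an isolated surface singularity in $\mathbb C^3$ for which no finite sequence of functions can play the role of the semi-roots in that statement.

## Introduction

Let $S$ be a smooth complex analytic germ, with local ring $\mathcal O_S$. Consider a formal product $\mathfrak a^c=\mathfrak a_1^{c_1}\cdots\mathfrak a_k^{c_k}$ of nonzero ideals, with real exponents $c_i\ge0$. Its *multiplier ideal* $\mathcal J(\mathfrak a^c)$ is the set of $h\in\mathcal O_S$ such that
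$$\nu(h)+A(\nu)>\nu(\mathfrak a^c):=\sum_i c_i\,\nu(\mathfrak a_i) \tag{0.1}$$
for every divisorial valuation $\nu$, where $A(\nu)$ is the log-discrepancy. The values of $\xi$ at which $\mathcal J(\mathfrak a^\xi)$ changes are the *jumping numbers* of an ideal $\mathfrak a$. Our general reference is [L, Chapter 9].

A resolution reduces (0.1) to finitely many inequalities, but it does not supply generators. Howald found generators in the case of monomial ideals [H]. On a smooth surface, multiplier ideals are generated by monomials in maximal contact elements, and there are algorithms which find them [AAB, GGGR].

A hypersurface germ in $(\mathbb C^{d+1},0)$ is *quasi-ordinary* (q.o.) if it is defined by a Weierstrass polynomial in $\mathbb C\{x\}[y]$, $x=(x_1,\dots,x_d)$, whose discriminant is a monomial times a unit. For an irreducible q.o. germ $D$, the log canonical threshold was computed in [BGG]. González Pérez and Robredo Buces proved, again for irreducible $D$, that $\mathcal J(\xi D)$ is generated by the monomials in a complete sequence of semi-roots which satisfy finitely many explicit inequalities of type (0.1) [GR, Theorems 1 and 2].

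Their proof uses expansions with one product of semi-roots in each degree in $y$. For reducible germs with $d\ge2$, the multiplier ideals need not have a basis of this triangular shape (Example 5.5). We use instead a basis which depends on the coefficients of the divisor.

Let us outline the construction. We enlarge the list of irreducible factors to a *complete* q.o. family $f_1,\dots,f_r$, which contains a semi-root $\varphi_P$ for each vertex $P$ of its Eggers tree (Section 2). Give $f_j$ a weight $\xi_j\in[0,1)$. Each cluster of roots then has a total weight. Rounding these weights down produces an integer $\delta_P\ge0$ at each vertex. In Section 3 we use these integers to write down the polynomial $\Pi=\prod_P\varphi_P^{\delta_P}$, a list of
$$N=\Big\lfloor\sum_j\xi_j\deg_y f_j\Big\rfloor$$
*basic monomials* $\mathcal M$ in the semi-roots, and vectors $\beta_{\mathcal M}\in\mathbb R^d_{\ge0}$.

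**Theorem 1.** *Let $f_1,\dots,f_r$ be a complete q.o. family, $\xi\in[0,1)^r$ and $c\in\mathbb R^d_{\ge0}$. Then*
$$\mathcal J\big(x^c f_1^{\xi_1}\cdots f_r^{\xi_r}\big)=x^{\lfloor c\rfloor}\,\Pi\cdot\mathbb C\{x,y\}\ \oplus\ \bigoplus_{\mathcal M}x^{\lfloor c+\beta_{\mathcal M}\rfloor}\,\mathcal M\cdot\mathbb C\{x\}.$$

Integer parts of exponents factor out of multiplier ideals, so this covers every effective real divisor supported on a q.o. hypersurface. In the irreducible case it replaces the optimization problem of [GR] by a list of $N+1$ generators. We prove the formula after an arbitrary substitution in the variables $x$ (Theorem 5.1).

A *generalized monomial ideal* is an ideal generated by monomials $X^I$ in $X=(x_1,\dots,x_d,f_1,\dots,f_r)$. Let $\mathrm{Trop}\subset\mathbb R^{d+r}_{\ge0}$ be the local tropicalization of the embedding defined by $X$, and let $\Lambda$ be its log-discrepancy function. Both are described in Section 6. For $\mathfrak a=(X^I: I\in\mathcal A)$, put $\Phi_{\mathfrak a}(w)=\min_{I\in\mathcal A}\langle w,I\rangle$.

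**Theorem 2.** *Let $\mathfrak a_1,\dots,\mathfrak a_k$ be generalized monomial ideals for a complete q.o. family, and let $c\in\mathbb R^k_{\ge0}$. Then $\mathcal J(\mathfrak a^c)$ is generated by the monomials $X^I$ such that*
$$\langle w,I\rangle+\Lambda(w)>\sum_i c_i\,\Phi_{\mathfrak a_i}(w)\qquad\text{for all } w\in\mathrm{Trop}\smallsetminus\{0\}.$$
*The jumping numbers of a proper generalized monomial ideal $\mathfrak a$ are the numbers*
$$\xi_I=\min\Big\{\frac{\langle w,I\rangle+\Lambda(w)}{\Phi_{\mathfrak a}(w)}\ :\ w\in\mathrm{Trop},\ \Phi_{\mathfrak a}(w)>0\Big\},\qquad I\in\mathbb Z^{d+r}_{\ge0}.$$

Call a finite system of generators of the maximal ideal of $\mathcal O_S$ a *Howald sequence* if the multiplier ideals of its generalized monomial ideals are again generalized monomial. By Theorem 2, the equation of every q.o. hypersurface is a monomial in a Howald sequence. This includes all plane curves. The same holds for many germs which are not q.o., such as iterated suspensions of q.o. germs (Corollary 5.4). It is natural to ask whether it holds for every hypersurface. It fails in the first possible dimension.

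**Theorem 3.** *There is a polynomial $f\in\mathbb C[x,y,z]$, with an isolated singularity at the origin, such that $(f)$ is not a generalized monomial ideal for any Howald sequence of $(\mathbb C^3,0)$.*

This theorem concerns the stability of the whole class of generalized monomial ideals. The ideals $\mathcal J(f^\xi)$ alone are trivially monomial in a list of their own generators.

We prove Theorem 1 by integrating along the fibres of the q.o. projection, so we do not need the toroidal resolutions of [GP]. Cutting a fibre according to the nearest root is the method of Phong and Sturm [PS, §2]. Our basis is analogous to the bases of integral differentials of hyperelliptic curves obtained from clusters of roots in [K, M]. We pass from divisors to ideals by the summation formula, as Jow and Miller did for ordinary monomial ideals [JM]. Theorem 3 is proved in Section 7.

## 1. Basic notions on multiplier ideals

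Let $|\mathfrak a_i|$ be the maximum of the absolute values of a finite set of generators of $\mathfrak a_i$, and put $|\mathfrak a|^c=\prod|\mathfrak a_i|^{c_i}$. Then $h\in\mathcal J(\mathfrak a^c)$ if and only if $|h|^2|\mathfrak a|^{-2c}$ is integrable near the origin. It is enough to check (0.1) on the divisors of one log-resolution. We use the following standard facts [L, Chapter 9].

- **(J1)** For $g\neq 0$ we have $\mathcal J(g\cdot\mathfrak a^c)=g\,\mathcal J(\mathfrak a^c)$. For coordinates $x$ we have $\mathcal J(x^c)=(x^{\lfloor c\rfloor})$.
- **(J2)** If $h\in\mathcal J(\mathfrak a^c)$ and $g\ne0$, then $h\in\mathcal J(\mathfrak a^cg^\epsilon)$ for small $\epsilon>0$. Hence $|h|^2|\mathfrak a|^{-2c}\log|g|$ is integrable near the origin.
- **(J3)** The multiplier ideal of $\mathfrak a^c$ on $S\times(\mathbb C,0)$ is $\mathcal J(\mathfrak a^c)\,\mathcal O_S\{y\}$.
- **(J4)** If an effective real divisor $E$ has multiplicity at most $\eta$ at every point, then $\nu(E)\le\eta A(\nu)$ for all divisorial valuations $\nu$.

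We also need the summation formula [T], [JM, Corollary 2]. For nonzero ideals $\mathfrak b_1,\dots,\mathfrak b_l$ and $\mu>0$,
$$\mathcal J\big((\mathfrak b_1+\dots+\mathfrak b_l)^\mu\,\mathfrak a^c\big)=\sum_{\substack{\mu_1+\dots+\mu_l=\mu\\ \mu_i\ge0}}\mathcal J\big(\mathfrak b_1^{\mu_1}\cdots\mathfrak b_l^{\mu_l}\,\mathfrak a^c\big). \tag{1.1}$$
It is stated there for algebraic varieties and a single factor $\mathfrak a^c$. The proof in [JM, §3] pushes forward an exact complex from a log-resolution, using local vanishing. It applies unchanged to several factors and to analytic germs, where local vanishing holds by [N].

**Definition 1.1.** Let $g_1,\dots,g_\ell$ be nonzero generators of the maximal ideal of $\mathcal O_S$. A *generalized monomial* is a product $g^I$ with $I\in\mathbb Z_{\ge0}^\ell$. A *generalized monomial ideal* is a nonzero ideal generated by such products. The sequence is a *Howald sequence* if $\mathcal J(\mathfrak a^c)$ is generalized monomial whenever all the $\mathfrak a_i$ are.

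**Lemma 1.2.** *The sequence is a Howald sequence if and only if $\mathcal J(g_1^{c_1}\cdots g_\ell^{c_\ell})$ is generalized monomial for all $c\in[0,1)^\ell$.*

*Proof.* Apply (1.1) to each $\mathfrak a_i$, written as a sum of principal generalized monomial ideals. Then remove the integer parts of the exponents by (J1). ∎

## 2. Quasi-ordinary families and their semi-roots

We order $\mathbb R^d$ coordinatewise, and $a<b$ means $a\le b$ and $a\ne b$.

A *q.o. family* is a sequence $f_1,\dots,f_r\in\mathbb C\{x\}[y]$ of distinct irreducible Weierstrass polynomials whose product is q.o. By the Abhyankar–Jung theorem [PR], the set $R$ of their roots lies in $\mathbb C\{x^{1/n}\}$ for some $n$. We assume $\#R\ge2$. If $R=\{\zeta\}$, this is arranged by adding $y-\zeta-x_1$ to the family.

Let $G\cong(\mathbb Z/n)^d$ be the Galois group of $\mathbb C\{x^{1/n}\}$ over $\mathbb C\{x\}$. It acts by $\sigma(x^a)=\chi_a(\sigma)x^a$, where $\chi_a$ is a character. Its orbits in $R$ are the sets of roots of the $f_j$.

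### 2.1. The Eggers tree

We recall the tree model of a q.o. polynomial (see [GG]). For distinct roots we have $\zeta-\zeta'=x^{\alpha(\zeta,\zeta')}\cdot\text{unit}$, where the *contact* $\alpha(\zeta,\zeta')$ is $>0$. Put $\alpha(\zeta,\zeta)=\infty$. The identity $(\zeta-\zeta')-(\zeta-\zeta'')=\zeta''-\zeta'$ shows that $\alpha(\zeta,\zeta')$ and $\alpha(\zeta,\zeta'')$ are comparable, and that $\alpha(\zeta',\zeta'')$ is at least their minimum.

A *cluster* is a set
$$B=\{\zeta'\in R:\alpha(\zeta,\zeta')\ge\alpha_B\},$$
where $\zeta\in R$ and $\alpha_B$ is the contact of $\zeta$ with some other root. Two clusters are nested or disjoint, and $R$ is a cluster. If $\zeta\in B$ and $\zeta'\notin B$, then $\alpha(\zeta,\zeta')<\alpha_B$. The *children* of $B$ are the maximal elements among the clusters and singletons strictly contained in $B$.

Every $\zeta\in B$ can be written as
$$\zeta=\tau_B+x^{\alpha_B}(c_\zeta+\text{nonunit}),\qquad c_\zeta\in\mathbb C,$$
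where $\tau_B$ collects the terms whose exponent is not $\ge\alpha_B$. The series $\tau_B$ depends only on $B$, and the children of $B$ are the fibres of $\zeta\mapsto c_\zeta$. The stabilizer $G_B$ fixes $\tau_B$, and $c_{\sigma\zeta}=\chi_{\alpha_B}(\sigma)c_\zeta$ for $\sigma\in G_B$. Hence the stabilizer of the child $B'$ containing $\zeta$ is
$$G_{B'}=G_B\ \text{ if } c_\zeta=0,\qquad G_{B'}=G_B\cap\ker\chi_{\alpha_B}\ \text{ if } c_\zeta\ne0. \tag{2.1}$$

A *vertex* of the Eggers tree is a $G$-orbit $P$ of clusters. We put $\alpha_P=\alpha_B$ for $B\in P$. We write $Q\preceq P$ if a cluster of $P$ is contained in a cluster of $Q$. The vertices $Q\preceq P$ form a chain, in bijection with the clusters containing a given $B\in P$.

Let $Q\prec P$ and $B\in P$. Let $C\in Q$ contain $B$, and let $C'$ be the child of $C$ containing $B$. We set
$$n_{Q,P}=[G_C:G_{C'}].$$
This is the number of children of $C$ conjugate to $C'$. By multiplicativity of indices,
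$$\#P=\prod_{Q\prec P}n_{Q,P}. \tag{2.2}$$

### 2.2. Complete families

**Definition 2.1.** A *semi-root at $P$* is a member of the family which has exactly one root in a cluster $B\in P$. The family is *complete* if every vertex has a semi-root.

By irreducibility, a semi-root at $P$ has one root in each cluster of $P$ and no other roots. A member is a semi-root at $P$ if and only if it has a root $\theta\in B$ fixed by $G_B$. Indeed, $\sigma\theta\in B$ forces $\sigma B=B$.

**Lemma 2.2.** *Every q.o. family is contained in a complete one.*

*Proof.* Call a cluster $B$ bad if it contains no root fixed by $G_B$, and take a minimal bad cluster $B$. A child with stabilizer $G_B$ would be a fixed root or a smaller bad cluster. So by (2.1) we have $c_\zeta\ne0$ for all $\zeta\in B$, that is, $\tau_B-\zeta=x^{\alpha_B}\cdot\text{unit}$.

Fix $\zeta\in B$. For $\zeta'\notin B$ we get $\tau_B-\zeta'=x^{\alpha(\zeta,\zeta')}\cdot\text{unit}$. For $\sigma\notin G_B$ we get $\tau_B-\sigma\tau_B=x^{\alpha(\zeta,\sigma\zeta)}\cdot\text{unit}$. Adding the minimal polynomial of $\tau_B$ therefore gives a q.o. family. Its clusters are the old ones, with $\sigma\tau_B$ added to those containing $\sigma B$. The stabilizers do not change, so the number of bad clusters drops. We conclude by induction. ∎

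**Remark 2.3.** Suppose we start from one irreducible polynomial. Then the vertices form a chain $P_1\prec\dots\prec P_g$, the $\alpha_{P_j}$ are the characteristic exponents, and $n_{P_j,P}$ is the characteristic index $n_j$. Lemma 2.2 produces the semi-roots defined by truncation in [GR, §3].

From now until the end of Section 6, the family is complete. We fix a semi-root $\varphi_P$ at each vertex. One polynomial may serve for several vertices.

### 2.3. Initial polynomials

For $a\in\mathbb R^r$, put $a_\zeta=a_j$ if $\zeta$ is a root of $f_j$. For a subset $B\subset R$ and a vertex $P$, put
$$a(B)=\sum_{\zeta'\in B}a_{\zeta'},\qquad v_P(a)=\sum_{\zeta'\in R}a_{\zeta'}\min\{\alpha_P,\alpha(\zeta,\zeta')\}\in\mathbb R^d.$$
Here $\zeta$ is any root in any cluster of $P$, and the result does not depend on this choice.

**Lemma 2.4.** *Let $M=f^m$ with $m\in\mathbb Z_{\ge0}^r$, and let $B\in P$. Then*
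$$M(x,\tau_B+x^{\alpha_P}z)=x^{v_P(m)}\,\widetilde M_B,\qquad \widetilde M_B\in\mathbb C\{x^{1/n}\}[z].$$
*The value $\mathrm{in}_B(M)\in\mathbb C[z]$ of $\widetilde M_B$ at $x=0$ is a nonzero polynomial of degree $m(B)$.*

*Proof.* A factor $y-\zeta'$ with $\zeta'\in B$ becomes $x^{\alpha_P}(z-c_{\zeta'}+\cdots)$. A factor with $\zeta'\notin B$ becomes $x^{\alpha(\zeta,\zeta')}(c+\cdots)$ with $c\in\mathbb C^*$. The omitted terms vanish at $x=0$. ∎

**Lemma 2.5.** *Fix a vertex $P$. For $i=(i_Q)_{Q\prec P}$ with $0\le i_Q<n_{Q,P}$, put $\Psi_i=\prod_{Q\prec P}\varphi_Q^{i_Q}$. Then $\mathrm{in}_B(\Psi_i)$ is a nonzero constant for each $B\in P$, and the functions $B\mapsto\mathrm{in}_B(\Psi_i)$ on $P$ are linearly independent.*

*Proof.* Fix $\zeta\in B\in P$. Only the vertices $Q$ with $n_{Q,P}>1$ matter. For such a vertex, let $B\subset C'\subset C$ be as in the definition of $n_{Q,P}$, and let $\theta$ be the root of $\varphi_Q$ in $C$. The group $G_C$ fixes $\theta$ and moves $C'$, so
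$$\varphi_Q\text{ has no root in }C'. \tag{2.3}$$
Thus $\mathrm{in}_B(\Psi_i)$ is a nonzero constant, and
$$\Psi_i(x,\zeta)=x^{\gamma_i}(\mathrm{in}_B(\Psi_i)+\text{nonunit})$$
for some $\gamma_i$. Applying $\sigma\in G$ gives $\mathrm{in}_{\sigma B}(\Psi_i)=\chi_{\gamma_i}(\sigma)\,\mathrm{in}_B(\Psi_i)$. By the independence of characters, it suffices to show that the $\chi_{\gamma_i}$ are distinct.

We have $\alpha(\zeta,\theta)=\alpha_Q$, and $\alpha(\zeta,\theta')=\alpha(\theta,\theta')$ for the other roots $\theta'$ of $\varphi_Q$. So $\varphi_Q(x,\zeta)$ is a unit times $x^{\alpha_Q}\,\partial_y\varphi_Q(x,\theta)$. The last factor is $G_C$-invariant. Hence the character of the dominating monomial of $\varphi_Q(x,\zeta)$ agrees with $\chi_{\alpha_Q}$ on $G_C$. By (2.1), it has order $n_{Q,P}$ on $G_C$ and is trivial on $G_{C'}$.

Let $i\ne i'$, and let $Q$ be the largest vertex at which they differ. The factors coming from smaller vertices are trivial on $G_C$. So $\chi_{\gamma_i}/\chi_{\gamma_{i'}}$ restricts on $G_C$ to $\chi_{\alpha_Q}^{\,i_Q-i'_Q}\ne1$. ∎

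## 3. The basic monomials of a divisor

Fix $\xi\in[0,1)^r$. For a cluster $B\in P$, put
$$\delta_P=\delta_B=\lfloor\xi(B)\rfloor-\sum_{B'\text{ child of }B}\lfloor\xi(B')\rfloor\ \in\mathbb Z_{\ge0}.$$
Singletons contribute zero to the sum. Summing over the clusters contained in $B$ therefore gives
$$\sum_{C\subset B}\delta_C=\lfloor\xi(B)\rfloor. \tag{3.1}$$
In particular, the Weierstrass polynomial $\Pi=\prod_P\varphi_P^{\delta_P}$ has degree $\sum_P\#P\cdot\delta_P=\lfloor\xi(R)\rfloor=N$.

**Definition 3.1.** The *basic monomials of type $P$* are
$$\mathcal M=\varphi_P^{\,k}\ \prod_{Q\prec P}\varphi_Q^{\,i_Q}\ \prod_{Q\not\preceq P}\varphi_Q^{\,\delta_Q},\qquad 0\le k<\delta_P,\quad 0\le i_Q<n_{Q,P}.$$
Writing $\mathcal M=f^m$, we put
$$\beta_{\mathcal M}=v_P(\xi-m)-\alpha_P.$$

We index the basic monomials by the data $(P,k,i)$. By (2.2) there are $N$ of them.

For $m\in\mathbb Z^r_{\ge0}$ and a vertex $Q$, put $L_Q(m)=\alpha_Q+v_Q(m-\xi)$. The next proposition says that, for a basic monomial, all $d$ coordinates of $L_Q(m)$ are minimal at one and the same vertex.

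**Proposition 3.2.**

(a) *If $\Pi=f^m$, then $L_Q(m)\ge0$ for all $Q$.*

(b) *Let $\mathcal M=f^m$ be basic of type $P$. Then $\deg_y\mathcal M<N$ and $\beta_{\mathcal M}\ge0$. Moreover $L_Q(m)\ge L_P(m)=-\beta_{\mathcal M}$ for all $Q$, and $L_Q(m)>-\beta_{\mathcal M}$ if $Q\not\preceq P$.*

*Proof.* Let $Q^-$ be the predecessor of $Q$. For the least vertex $Q=\{R\}$, set $\alpha_{Q^-}=L_{Q^-}(m)=0$. For $C\in Q$, the definition of $v_Q$ gives
$$L_Q(m)-L_{Q^-}(m)=\big(1+m(C)-\xi(C)\big)\,(\alpha_Q-\alpha_{Q^-}), \tag{3.2}$$
and $\alpha_Q-\alpha_{Q^-}>0$.

(a) By (3.1), $m(C)\ge\lfloor\xi(C)\rfloor$ for every cluster $C$. So all the differences (3.2) are $>0$.

(b) We claim that, for $C\in Q$,
$$m(C)\ge\lfloor\xi(C)\rfloor\ \text{ if }Q\not\preceq P,\qquad m(C)\le\lfloor\xi(C)\rfloor-1\ \text{ if }Q\preceq P. \tag{3.3}$$
Attach to each cluster the exponent of its vertex in Definition 3.1, namely $k$, $i_Q$ or $\delta_Q$. Let $s(C)$ be the sum of these exponents over the clusters contained in $C$, with $s=0$ on singletons. Then $m(C)\ge s(C)$.

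If $Q\not\preceq P$, no cluster inside $C$ has its vertex $\preceq P$. So $s(C)=\lfloor\xi(C)\rfloor$ by (3.1), which proves the first inequality.

Suppose $Q\preceq P$. The factors attached to vertices incomparable with $Q$ have no root in $C$. By (2.3), neither do the factors $\varphi_{Q'}^{i_{Q'}}$ with $Q'\prec Q$. Hence $m(C)=s(C)$. We bound $s(C)$ by descending induction on $Q$. For $Q=P$,
$$s(C)=k+\lfloor\xi(C)\rfloor-\delta_P\le\lfloor\xi(C)\rfloor-1 .$$
For $Q\prec P$, exactly $n_{Q,P}$ children of $C$ are clusters whose vertex is $\preceq P$. The induction hypothesis applies to them. The other children $C'$ satisfy $s(C')=\lfloor\xi(C')\rfloor$. Thus
$$s(C)\le i_Q-n_{Q,P}+\sum_{C'\text{ child of }C}\lfloor\xi(C')\rfloor\le\lfloor\xi(C)\rfloor-1 .$$
This proves (3.3).

Taking $C=R$ gives $\deg_y\mathcal M<N$. By (3.3), the difference (3.2) is $\le0$ when $Q\preceq P$ and $>0$ otherwise. So $L_Q(m)$ decreases weakly from $0$ along the chain leading to $P$, and increases on every edge leading away from this chain. The remaining assertions follow. ∎

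## 4. Integrals along the fibres of the projection

Fix $0<\epsilon\le1/2$. For $x\in(\mathbb C^*)^d$ near $0$ and $h\in\mathbb C[y]$, put
$$\|h\|_x^2=\int_{|y|<\epsilon}|h(y)|^2\prod_j|f_j(x,y)|^{-2\xi_j},$$
where the integral is taken for Lebesgue measure. We evaluate fractional power series at $x$ by choosing $n$-th roots of its coordinates, and we write $|x|^a=\prod|x_i|^{a_i}$.

**Proposition 4.1.** *There is a constant $K$ such that the following hold for all $x\in(\mathbb C^*)^d$ close enough to $0$.*

(a) *We have $\|\Pi\|_x^2\le K\log\frac1{|x_1\cdots x_d|}$, and $\|\mathcal M\|_x^2\le K\,|x|^{-2\beta_{\mathcal M}}\log\frac1{|x_1\cdots x_d|}$ for every basic monomial $\mathcal M$.*

(b) *For all complex numbers $a_{\mathcal M}$,*
$$\sum_{\mathcal M}|a_{\mathcal M}|^2\,|x|^{-2\beta_{\mathcal M}}\le K\,\Big\|\sum_{\mathcal M}a_{\mathcal M}\,\mathcal M\Big\|_x^2 .$$

*In particular, the polynomials $\mathcal M(x,\cdot)$ form a basis of the space of polynomials of degree $<N$.*

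*Proof.* (a) Consider the part of the disc where $\zeta$ is a root nearest to $y$, and put $\rho=|y-\zeta|<1$. There the triangle inequality gives, up to bounded factors,
$$|y-\zeta'|\asymp\max\{\rho,\ |x|^{\alpha(\zeta,\zeta')}\}\qquad(\zeta'\in R), \tag{4.1}$$
with $|x|^\infty=0$. So this part contributes to $\|f^m\|_x^2$ at most a constant times $\int_0^1\psi(\rho)^2\,d\rho/\rho$, where
$$\psi(\rho)=\rho\prod_{\zeta'\in R}\max\{\rho,\ |x|^{\alpha(\zeta,\zeta')}\}^{\,m_{\zeta'}-\xi_{\zeta'}}.$$

The radii $|x|^{\alpha_Q}$ of the clusters containing $\zeta$ cut $(0,1]$ into intervals. On each of them $\psi$ is a constant times a power of $\rho$. At the endpoints, $\psi(1)=1$ and $\psi(|x|^{\alpha_Q})=|x|^{L_Q(m)}$. On the innermost interval the exponent is $1+m_\zeta-\xi_\zeta>0$, so this interval contributes at most a constant times $\max\psi^2$. The other intervals have total measure $O(\log\frac1{|x_1\cdots x_d|})$ for $d\rho/\rho$. By Proposition 3.2, $\max\psi\le1$ for $\Pi$, and $\max\psi\le|x|^{-\beta_{\mathcal M}}$ for $\mathcal M$. This proves (a).

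(b) Suppose the assertion fails. Then there is a sequence of points $x\to0$ and of polynomials $h=\sum a_{\mathcal M}\mathcal M(x,\cdot)$ with
$$\sum|a_{\mathcal M}|^2|x|^{-2\beta_{\mathcal M}}=1,\qquad\|h\|_x\to0 .$$
For a cluster $B\in Q$, put
$$h_B(z)=|x|^{\alpha_Q-v_Q(\xi)}\,h(\tau_B+x^{\alpha_Q}z).$$
For small $x$, the disc $\{\tau_B+x^{\alpha_Q}z:|z|<1\}$ lies in $\{|y|<\epsilon\}$. On it we have $\prod|f_j|^{\xi_j}=O(|x|^{v_Q(\xi)})$, by Lemma 2.4. Hence $\int_{|z|<1}|h_B|^2=O(\|h\|_x^2)$. Since the degrees are bounded, the coefficients of $h_B$ tend to $0$.

For $\mathcal M=f^m$ of type $P$, put $b_{\mathcal M}=a_{\mathcal M}\,x^{v_P(m)}|x|^{\alpha_P-v_P(\xi)}$. Then $\sum|b_{\mathcal M}|^2=1$. After passing to a subsequence, $b_{\mathcal M}\to b^*_{\mathcal M}$, and the limits are not all zero. By Lemma 2.4, for $B\in Q$,
$$h_B=\sum_{\mathcal M}b_{\mathcal M}\,\eta_{\mathcal M,Q}\,\widetilde{\mathcal M}_B,\qquad|\eta_{\mathcal M,Q}|=|x|^{L_Q(m)+\beta_{\mathcal M}},$$
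and $\eta_{\mathcal M,Q}=1$ when $Q$ is the type of $\mathcal M$. By Proposition 3.2(b), the numbers $\eta_{\mathcal M,Q}$ are bounded. They tend to $0$ unless $Q$ is $\preceq$ the type of $\mathcal M$.

Choose $P$ maximal among the types of the $\mathcal M$ with $b^*_{\mathcal M}\ne0$. Passing to the limit in $h_B$ for $B\in P$, we obtain
$$\sum_{\mathcal M\text{ of type }P}b^*_{\mathcal M}\ \mathrm{in}_B(\mathcal M)=0 .$$
We cancel the nonzero common factor $\mathrm{in}_B(\prod_{Q\not\preceq P}\varphi_Q^{\delta_Q})$ and get
$$\sum_k\Big(\sum_i b^*_{k,i}\ \mathrm{in}_B(\Psi_i)\Big)\,\mathrm{in}_B(\varphi_P)^k=0\qquad\text{for all }B\in P.$$
The polynomial $\mathrm{in}_B(\varphi_P)$ has degree one, so each inner sum vanishes. By Lemma 2.5 all the $b^*_{k,i}$ are zero. This contradicts the choice of $P$.

By (b), the $N$ polynomials $\mathcal M(x,\cdot)$ are linearly independent. They have degree $<N$, which gives the last assertion. ∎

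## 5. Multiplier ideals of a quasi-ordinary divisor

Let $S$ be a smooth germ, and let $p=(p_1,\dots,p_d):S\to(\mathbb C^d,0)$ be a holomorphic map germ with all $p_i\neq0$. For $F\in\mathbb C\{x\}[y]$, put $p^*F=F(p,y)\in\mathcal O_S[y]$.

**Theorem 5.1.** *Let $\mathfrak a^c$ be a formal product of nonzero ideals of $\mathcal O_S$, and let $\xi\in[0,1)^r$. On $S\times(\mathbb C,0)$ we have*
$$\mathcal J\Big(\mathfrak a^c\prod_j(p^*f_j)^{\xi_j}\Big)=p^*\Pi\cdot\mathcal J(\mathfrak a^c)\,\mathcal O_S\{y\}\ \oplus\ \bigoplus_{\mathcal M}p^*\mathcal M\cdot\mathcal J\big(\mathfrak a^c\,p^{\beta_{\mathcal M}}\big),$$
*where the multiplier ideals on the right are computed on $S$.*

*Proof.* Denote the left side by $\mathcal J$, and put $g=p_1\cdots p_d$. Each summand on the right lies in $\mathcal J$, by Fubini's theorem, Proposition 4.1(a), and (J2) applied to $g$.

Conversely, let $h\in\mathcal J$. The functions $p^*f_j$ are bounded, so (J3) gives $h=\sum a_lh_l$ with $a_l\in\mathcal J(\mathfrak a^c)$ and $h_l\in\mathcal O_S\{y\}$. Weierstrass division of the $h_l$ by $p^*\Pi$ yields $h=h'+h''$, where $h'$ lies in the first summand and $h''\in\mathcal O_S[y]$ has degree $<N$. Then $h''\in\mathcal J$.

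By Proposition 4.1 and Cramer's rule, $h''=\sum a_{\mathcal M}\,p^*\mathcal M$ for unique functions $a_{\mathcal M}$ holomorphic outside $\{g=0\}$. Take $\epsilon$ small. Fubini's theorem and Proposition 4.1(b) show that
$$|a_{\mathcal M}|^2\,|p|^{-2\beta_{\mathcal M}}\,|\mathfrak a|^{-2c}$$
is integrable near the origin of $S$. Since $\beta_{\mathcal M}\ge0$, the function $a_{\mathcal M}$ is square integrable, so it extends holomorphically across $\{g=0\}$. Therefore $a_{\mathcal M}\in\mathcal J(\mathfrak a^cp^{\beta_{\mathcal M}})$.

The sum is direct by the uniqueness of Weierstrass division and of the $a_{\mathcal M}$. ∎

*Proof of Theorem 1.* Take $p$ to be the identity and $\mathfrak a^c=x^c$, and apply (J1). ∎

**Corollary 5.2.** *For $\xi\in[0,1)^r$, the ideal $\mathcal J=\mathcal J(f_1^{\xi_1}\cdots f_r^{\xi_r})$ is generated by $N+1$ generalized monomials. The ring $\mathbb C\{x,y\}/\mathcal J$ is zero or Cohen–Macaulay of dimension $d-1$.*

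*Proof.* The first claim is contained in Theorem 1. By the same theorem, $\mathcal J/(\Pi)\subset\mathbb C\{x,y\}/(\Pi)$ are free $\mathbb C\{x\}$-modules of the same rank $N$. Their quotient is a torsion module of projective dimension at most one. The second claim follows from the Auslander–Buchsbaum formula. ∎

**Remark 5.3.** For the family $(y^e-x_1,\ y)$ and a number $\xi\in[0,1)$, Theorem 5.1 says that $\mathcal J((y^e-p)^\xi)$ is generated by $y^N$ and the $y^k\mathcal J(p^{\,\xi-(k+1)/e})$ for $0\le k<N=\lfloor e\xi\rfloor$. This special case is known from the Thom–Sebastiani theorem of [MSS]. Taking for $p$ a high power of a coordinate, and $e\xi\notin\mathbb Z$, shows that $N+1$ generators can be necessary.

**Corollary 5.4.** *Let $(g_1,\dots,g_\ell)$ be a Howald sequence of $S$, and let $p_1,\dots,p_d$ be nonconstant generalized monomials in it. Then $(g_1,\dots,g_\ell,p^*f_1,\dots,p^*f_r)$ is a Howald sequence of $S\times(\mathbb C,0)$. In particular, $(x_1,\dots,x_d,f_1,\dots,f_r)$ is a Howald sequence.*

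*Proof.* The semi-root at the least vertex has degree one, so the new sequence generates the maximal ideal. Now apply Theorem 5.1 and Lemma 1.2. The coordinates of $\mathbb C^d$ form a Howald sequence by (J1) and Lemma 1.2, which gives the last assertion. ∎

The corollary can be iterated. For example, if $F$ defines a q.o. hypersurface, then $F+z_1^{e_1}+\dots+z_k^{e_k}$ belongs to a Howald sequence, and Theorem 5.1 gives generators of its multiplier ideals.

**Example 5.5.** Put $y'=y-x_1x_2$ and
$$f_1=y^2-x_1^5x_2^2,\qquad f_2=y'^2-x_1^2x_2^5 .$$
The family $(f_1,f_2,y,y')$ is complete. It has a least vertex $P_0$ and two incomparable vertices $P_1,P_2$. Their exponents are $(1,1)$, $(\frac52,1)$, $(1,\frac52)$, and we take the semi-roots $y$, $y$, $y'$. All the $n_{Q,P}$ equal $1$.

For the weights $(t,t,0,0)$ we have $\delta_{P_1}=\delta_{P_2}=\lfloor2t\rfloor$ and $\delta_{P_0}=\lfloor4t\rfloor-2\lfloor2t\rfloor$. For $\frac12\le t<1$, the basic monomials of types $P_1$ and $P_2$ are $y'$ and $y$, with
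$$\beta_{y'}=(7t-\tfrac72,\ 4t-2),\qquad\beta_y=(4t-2,\ 7t-\tfrac72).$$
Theorem 1 gives the jumping numbers of $f_1f_2$ in $(0,1)$ and the corresponding ideals.

| $t$ | generators of $\mathcal J((f_1f_2)^t)$ |
|---|---|
| $1/2$ | $y',\ y$ |
| $9/14$ | $x_1y',\ x_2y,\ yy'$ |
| $3/4$ | $x_1x_2y',\ x_1x_2y,\ yy'$ |
| $11/14$ | $x_1^2x_2y',\ x_1x_2^2y,\ yy'$ |
| $13/14$ | $x_1^3x_2y',\ x_1x_2^3y,\ yy'$ |

For $t=9/14$, the coefficients of $y$ in the polynomials of degree $\le1$ of $\mathcal J$ form the ideal $(x_1,x_2)$, which is not principal. So $\mathcal J\cap\mathbb C\{x\}[y]$ has no $\mathbb C\{x\}$-basis with one element in each degree.

## 6. The local tropicalization of a complete family

Let $\zeta\in R$ and $(u,\kappa)\in\mathbb R^d_{\ge0}\times\mathbb R_{\ge0}$. Denote by $\nu_{\zeta,u,\kappa}$ the monomial valuation in the coordinates $(x^{1/n},y-\zeta)$ which gives the value $u_i$ to $x_i$ and $\kappa$ to $y-\zeta$. With the convention $\langle u,\infty\rangle=\infty$, we have
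$$\nu_{\zeta,u,\kappa}(f_j)=\sum_{f_j(\zeta')=0}\min\{\kappa,\ \langle u,\alpha(\zeta,\zeta')\rangle\}. \tag{6.1}$$
Put $T_\zeta(u,\kappa)=(u,\nu_{\zeta,u,\kappa}(f_1),\dots,\nu_{\zeta,u,\kappa}(f_r))$ and $|u|=\sum u_i$. The map $T_\zeta$ depends only on the orbit of $\zeta$.

The local tropicalization $\mathrm{Trop}$ is the closure of the cone over the vectors of orders of $X=(x,f)$ along arcs through $0$ on which no $X_i$ vanishes identically (see [GR, §8] for equivalent definitions).

**Lemma 6.1.** *The set $\mathrm{Trop}$ is the union of the images of the maps $T_\zeta$. The formula $\Lambda(T_\zeta(u,\kappa))=|u|+\kappa$ defines a function on it.*

*Proof.* Lift an arc to the variables $x^{1/n}$, allowing fractional powers of the parameter $t$. Choose $\zeta$ maximizing $\kappa=\mathrm{ord}(y-\zeta)$. The vector of orders is then $T_\zeta(\mathrm{ord}\,x,\kappa)$. Conversely, for positive integers $u_i\in n\mathbb Z$ and $\kappa$, the arc $x_i=t^{u_i}$, $y=\zeta+at^\kappa$ with $a$ general has orders $T_\zeta(u,\kappa)$. The maps $T_\zeta$ are piecewise linear, so their images are closed. This proves the first assertion.

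Suppose $T_\zeta(u,\kappa)=T_{\zeta'}(u,\kappa')$ with $\kappa<\kappa'$, where $\zeta'$ is a root of $f_j$. We may take $\zeta'$ to be a root of $f_j$ having maximal contact with $\zeta$. Then $\alpha(\zeta',\theta)\ge\alpha(\zeta,\theta)$ for all roots $\theta$ of $f_j$. By (6.1), $\nu_{\zeta',u,\kappa'}(f_j)>\nu_{\zeta,u,\kappa}(f_j)$, a contradiction. So $\Lambda$ is well defined. ∎

**Proposition 6.2.** *Let $\mathfrak a^c$ be a formal product of generalized monomial ideals. A nonzero $h\in\mathbb C\{x,y\}$ lies in $\mathcal J(\mathfrak a^c)$ if and only if*
$$\nu_{\zeta,u,\kappa}(h)+|u|+\kappa-\nu_{\zeta,u,\kappa}(\mathfrak a^c)>0\qquad\text{for all }\zeta\in R\text{ and }(u,\kappa)\ne0. \tag{6.2}$$

*Proof.* Denote the left side by $H_\zeta(u,\kappa)$. It is linear on the cones of a rational fan.

Suppose $h\in\mathcal J(\mathfrak a^c)$. By a change of variables in the integral, $h\cdot(x_1\cdots x_d)^{(n-1)/n}$ lies in the multiplier ideal of $\mathfrak a^c$ on the smooth germ with coordinates $(x^{1/n},y-\zeta)$. There $\nu_{\zeta,u,\kappa}$ has log-discrepancy $|u|/n+\kappa$. So (0.1) gives $H_\zeta>0$ on rational rays, and hence everywhere outside $0$.

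Conversely, assume (6.2). On the region where $\zeta$ is a nearest root, put $u_i=-\log|x_i|$ and $\kappa=-\log|y-\zeta|$. By (4.1) and (6.1),
$$|\mathfrak a|^c\asymp e^{-\nu_{\zeta,u,\kappa}(\mathfrak a^c)}.$$
Also $|h|=O(e^{-\nu_{\zeta,u,\kappa}(h)})$, because $h$ lies in the ideal generated by finitely many monomials of its expansion in $(x^{1/n},y-\zeta)$. In polar coordinates, the integral of $|h|^2|\mathfrak a|^{-2c}$ is thus bounded by a constant times $\sum_\zeta\int e^{-2H_\zeta}\,du\,d\kappa$, which is finite. ∎

*Proof of Theorem 2.* By Corollary 5.4, $\mathcal J(\mathfrak a^c)$ is generated by the monomials $X^I$ which it contains. These are described by Proposition 6.2 and Lemma 6.1.

For a single proper ideal $\mathfrak a$, the minimum $\xi_I$ is attained, by piecewise linearity. Since $\Lambda>0$ outside $0$, we have $X^I\in\mathcal J(\mathfrak a^t)$ if and only if $t<\xi_I$. So every $\xi_I$ is a jumping number. Conversely, at a jumping number some monomial generator leaves the multiplier ideal, so that number is one of the $\xi_I$. ∎

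**Remark 6.3.** For a divisor $x^cf^\xi$, condition (6.2) reduces to finitely many inequalities. The function $\nu_{\zeta,u,\kappa}(h)$ is concave in $(u,\kappa)$, while $\nu_{\zeta,u,\kappa}(x^cf^\xi)$ is linear between the hyperplanes $\kappa=\langle u,\alpha_B\rangle$, for $B\ni\zeta$. So it suffices to test the vectors $(e_i,0)$, $(e_i,\langle e_i,\alpha_B\rangle)$ and $(0,1)$. This extends the valuative criterion of [GR, Theorem 1] to reducible germs.

## 7. A surface with no Howald sequence

We work in $(\mathbb C^3,0)$, with coordinates $x,y,z$ and maximal ideal $\mathfrak m$. For a form $F$, let $Z(F)$ be its divisor in $\mathbb P^2$.

Given a Howald sequence, call a form *visible* if it is proportional to the initial form of a generalized monomial. Products of visible forms are visible. Up to scalars, only finitely many irreducible forms divide visible forms. We will construct a form $F_0$ whose visibility forces infinitely many lines to divide visible forms.

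### 7.1. Producing new visible forms

**Lemma 7.1.** *Let $F$ be visible of degree $e>0$, let $\lambda>0$, and let $k\ge0$ be an integer with $k+3>\lambda e$. If $H^0(\mathbb P^2,\mathcal J(\lambda Z(F))\otimes\mathcal O(k))$ is spanned by one nonzero form $H$, then $H$ is visible.*

*Proof.* For $\kappa,c\ge0$, the ideal $\mathcal J(F^\kappa\mathfrak m^c)$ is homogeneous. Blowing up the origin shows that a nonzero form of degree $j$ belongs to it if and only if it is a section of $\mathcal J(\kappa Z(F))\otimes\mathcal O(j)$ and $j+3>\kappa e+c$.

For a large integer $q$, the number $\mu=(k+3+\lambda/q)/(qe+1)$ satisfies $\mu<1$ and $q\mu>\lambda$. The ideal $\mathfrak b=(F^q)+\mathfrak m^{qe+1}$ is generalized monomial, since $F^q$ is visible. By (1.1),
$$\mathcal J(\mathfrak b^\mu)=\sum_{0\le\kappa\le q\mu}\mathcal J\big(F^\kappa\,\mathfrak m^{(qe+1)(\mu-\kappa/q)}\big).$$
For the summand of index $\kappa$, the degree condition reads $j>k+(\lambda-\kappa)/q$. Since $\kappa<q$, it excludes $j<k$. For $j=k$ it means $\kappa>\lambda$.

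For $\kappa>\lambda$ we have $\mathcal J(\kappa Z(F))\subset\mathcal J(\lambda Z(F))$, with equality when $\kappa$ is close to $\lambda$. So $\mathcal J(\mathfrak b^\mu)\subset\mathfrak m^k$, and its part of degree $k$ is $\mathbb CH$. This ideal is generated by generalized monomials. One of them has order $k$, and its initial form is proportional to $H$. ∎

**Lemma 7.2.** *Let $\Gamma$ be a smooth conic and let $b\ne p$ be points of $\Gamma$. Let $T$ be the tangent at $b$, and $W$ the line through $b$ and $p$. Let $U',U''$ be distinct lines through $p$, different from $W$ and not tangent to $\Gamma$. Put*
$$\Delta=\tfrac45\,\Gamma+\tfrac7{10}\,T+\tfrac35\,(U'+U''),$$
*a divisor of degree $\frac72$. If $E$ is an effective real divisor of degree at most $\frac1{10}$, then $H^0(\mathbb P^2,\mathcal J(\Delta+E)\otimes\mathcal O(1))$ is spanned by the equation of $W$.*

*Proof.* The divisor $\Delta$ has normal crossings outside $p$ and $b$. A log-resolution is obtained by one blow-up at $p$ and two blow-ups over $b$. On the three exceptional divisors, the triple $(\nu(\Delta),A(\nu),\nu(W))$ equals
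$$(2,2,1),\qquad(\tfrac32,2,1),\qquad(3,3,1).$$
By the first and third triples, sections of $\mathcal J(\Delta+E)$ vanish at $p$ and at $b$. So only the equation of $W$ can be a linear section.

The inequality $\nu(\Delta)\le\nu(W)+\frac45A(\nu)$ holds for these three divisors and for the four components of $\Delta$. Call these seven divisors $D_i$. For any divisorial valuation $\nu$ we have
$$\nu(\Delta)=\sum\nu(D_i)\,\nu_{D_i}(\Delta),\qquad\nu(W)\ge\sum\nu(D_i)\,\nu_{D_i}(W),\qquad A(\nu)\ge\sum\nu(D_i)\,A(\nu_{D_i}).$$
So the inequality holds for all $\nu$. By (J4), $\nu(E)\le\frac1{10}A(\nu)$. Thus $\nu(W)+A(\nu)>\nu(\Delta+E)$, and the equation of $W$ is a section. ∎

### 7.2. A recurrence of lines

By a *pencil* we mean an expression $w(s)=\ell_0+s\ell_1$, where $\ell_0,\ell_1$ are linear forms. To two pencils $w',w''$ we attach the quadratic form
$$\mathcal Q=\ell_0'\ell_1''-\ell_0''\ell_1'=w'(s)\,\ell_1''-w''(s)\,\ell_1' .$$
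Suppose that $\Gamma=Z(\mathcal Q)$ is a smooth conic. This is Steiner's generation of a conic by two pencils. Let $w$ be a linear combination of $w'$ and $w''$ with nonzero constant coefficients. The smoothness of $\Gamma$ has the following consequences.

- For every $s$, the forms $w'(s)$ and $w''(s)$ are independent. Their common zero $p(s)$ lies on $\Gamma$.
- Each of $w',w'',w$ consists of distinct lines through a base point on $\Gamma$. So each contains at most one tangent line.
- Let $b$ be the base point of $w$. Then $p(s)=b$ for at most one $s$, since otherwise $\ell_0',\ell_1',\ell_0'',\ell_1''$ would all vanish at $b$.

Hence, for all but finitely many $s$, Lemma 7.2 applies with $p=p(s)$ and with $U',U'',W$ the lines defined by $w'(s),w''(s),w(s)$. *The conic $\Gamma$ and the tangent $T$ do not depend on $s$.*

Put $u(s)=x+sy$ and $v(s)=y+sz$, and write $u^\pm(s)=u(s\pm1)$ and $v^\pm(s)=v(s\pm1)$. We have $u^+=2u-u^-$ and $v^+=2v-v^-$. We break these two relations into six steps of the kind just described.

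| $w'$ | $w''$ | $w$ | $\mathcal Q$ |
|---|---|---|---|
| $u$ | $v$ | $2u+v$ | $xz-y^2$ |
| $2u+v$ | $u^-$ | $u^++v$ | $3y^2+yz-xz$ |
| $u^++v$ | $v$ | $u^+$ | $xz+yz-y^2$ |
| $u$ | $v$ | $u+2v$ | $xz-y^2$ |
| $u+2v$ | $v^-$ | $u+v^+$ | $xz+yz+2z^2-y^2$ |
| $u+v^+$ | $u$ | $v^+$ | $y^2+yz-xz$ |

Each $\mathcal Q$ has the shape $ay^2+z(\pm x+\cdots)$ with $a\ne0$, so it defines a smooth conic. Fix an integer $s_0$ such that Lemma 7.2 applies to all six rows for all integers $s\ge s_0$.

Let $F_1,\dots,F_l$ be pairwise nonproportional irreducible forms defining the following curves:

- the five conics of the table;
- the tangents $T$ of the six rows;
- the lines $u(s_0)$, $v(s_0)$, $u(s_0-1)$, $v(s_0-1)$.

Their degrees add up to at most $20$. Put
$$F_0=\prod_{i=1}^lF_i^{\,400^i}.$$

The exponents are chosen for the following property.

$(*)$ *For any real numbers $a_1,\dots,a_l$, there are arbitrarily large rational $\lambda$ such that $a_i+400^i\lambda\in\mathbb Z+[0,\frac1{200}]$ for all $i$.*

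Indeed, suppose the first $i$ conditions hold on an interval of length $400^{-i}/200$. As $\lambda$ runs through it, $400^{i+1}\lambda$ runs through an interval of length $2$. So the next condition holds on a subinterval of length $400^{-i-1}/200$. The first interval can be taken arbitrarily far out.

**Proposition 7.3.** *The form $F_0$ is not visible for any Howald sequence.*

*Proof.* Suppose it is. Call a linear form $\ell$ *reached* if $H\ell$ is visible for some product $H$ of powers of $F_1,\dots,F_l$. The forms $u(s_0)$, $v(s_0)$, $u(s_0-1)$, $v(s_0-1)$ are reached, since they divide $F_0$.

Take a row of the table and an integer $s\ge s_0$. Assume that $w'(s)$ and $w''(s)$ are reached, with cofactors $H'$ and $H''$. We show that $w(s)$ is reached. For rational $\lambda>0$, the divisor
$$D=\tfrac35\,Z\big(H'w'(s)\,H''w''(s)\big)+\lambda Z(F_0)$$
is a positive multiple of the divisor of a visible form. Let $\Delta$ be the divisor of Lemma 7.2 for this row and this $s$. Then
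$$D-\Delta=\tfrac35Z(H'H'')-\tfrac45\Gamma-\tfrac7{10}T+\lambda Z(F_0)$$
is supported on the curves $Z(F_1),\dots,Z(F_l)$. By $(*)$, we can choose $\lambda$ so that
$$D=Z(H)+\Delta+E,$$
where $H$ is a product of powers of the $F_i$, and $E$ is effective of degree at most $\frac{20}{200}=\frac1{10}$.

Put $k=\deg H+1$. Then $\deg D\le\deg H+\frac72+\frac1{10}<k+3$. By (J1) and Lemma 7.2, the sections of $\mathcal J(D)\otimes\mathcal O(k)$ are the scalar multiples of $H\,w(s)$. By Lemma 7.1 this form is visible, so $w(s)$ is reached.

Now run through the six rows in order. If $u$ and $v$ are reached at $s-1$ and $s$, then they are reached at $s+1$. By induction, $x+sy$ divides a visible form for every integer $s\ge s_0$. This is impossible, since each such line would divide the initial form of one of the finitely many members of the sequence. ∎

*Proof of Theorem 3.* Let $f=F_0+F'$, where $F'$ is a general form of degree $\deg F_0+1$. By Bertini's theorem, $\{f=0\}$ is smooth outside the origin. Suppose $(f)$ is generalized monomial for some Howald sequence. Being a principal ideal of a local ring, it is generated by a single generalized monomial. The initial form of this monomial is proportional to $F_0$, contradicting Proposition 7.3. ∎
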